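\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}

\title[Sharp isoperimetric inequalities for spacelike submanifolds]{Sharp isoperimetric inequalities for spacelike submanifolds: optimal dependence on the slope and equality cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the best constant in the isoperimetric inequality for compact $n$-dimensional spacelike submanifolds of the pseudo-Euclidean space $\R^{n,k}$ with slope at most $\tau$. It differs from the Euclidean constant by the factor $(1+\tau)/2$ if $k=1$ and by the factor $\tau$ if $k\geq 2$, and in every dimension it is approached by maximal submanifolds. The proof uses optimal mass transport. It yields weighted Sobolev inequalities which need no bound on the slope, together with all their equality cases. For $k=1$ and $n\geq3$ the extremals lie in hyperplanes or in Lorentzian catenoids.
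\end{abstract}
\maketitle

\section{Introduction}

Carleman \cite{Carleman} proved in 1921 that minimal discs in $\R^3$ satisfy the isoperimetric inequality of the plane. A century later, Brendle \cite{Brendle} showed that every compact $n$-dimensional submanifold $\Sigma$ of $\R^{n+2}$ satisfies
\begin{equation}\label{euclid}
n\omega_n^{\frac1n}|\Sigma|^{\frac{n-1}{n}}\leq |\partial\Sigma|+\int_\Sigma|H|,
\end{equation}
where $H$ is the mean curvature vector and $\omega_n$ is the volume of the unit ball $B\subset\R^n$. For spacelike submanifolds of a space with indefinite metric, the boundary can be almost lightlike, and one has to take into account how steep $\Sigma$ is. Adapting Brendle's argument, Tsai and Wang \cite{TW} proved an inequality of the type \eqref{euclid} in $\R^{n,k}$, $k\geq2$, with an additional factor depending on a bound $\tau$ for the slope of $\Sigma$. As far as we know, the optimal factor has not been determined for any $\tau>1$, even for maximal hypersurfaces of Minkowski space.

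In this paper we find the optimal factor for \textit{all} $n\geq2$, $k\geq1$ and $\tau\geq1$. We deduce it from two weighted Sobolev inequalities, in which the slope enters pointwise and whose equality cases can be described completely.

Let us fix the notation. Throughout, $n\geq2$, and $\R^{n,k}$ is the space $\R^n\times\R^k$ with the scalar product $\langle(\xi,\eta),(\xi',\eta')\rangle=\xi\cdot\xi'-\eta\cdot\eta'$. A \textit{spacelike submanifold} is a compact connected smooth $n$-manifold $\Sigma$ with boundary, together with a smooth immersion
$$X=(x,t)\colon\Sigma\to\R^n\times\R^k$$
for which $g=|dx|^2-|dt|^2$ is positive definite. Gradients, divergences, adjoints, determinants and integrals on $\Sigma$ refer to $g$, and $\mu$ is the outer unit conormal of $\partial\Sigma$. The mean curvature vector is $H=\Delta X$. Since the normal spaces are negative definite, we can put $|H|=(-\langle H,H\rangle)^{1/2}$. We call $\Sigma$ \textit{maximal} if $H=0$. The \textit{slope} and the \textit{Jacobian} of $\Sigma$ at a point $p$ are
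$$\lambda(p)=\max\{|dx(v)|:v\in T_p\Sigma,\ |v|=1\}\geq1,\qquad J(p)=|\det dx_p|\geq1.$$
Thus $\lambda(p)$ is the hyperbolic cosine of the largest angle between $T_p\Sigma$ and the horizontal space $\R^n\times\{0\}$. Finally, a \textit{Lorentzian catenoid} is a translate of the maximal graph $t=F(|\xi|)$ over $\R^n\setminus\{0\}$ in $\R^{n,1}$, where
\begin{equation}\label{catenoid}
F'(s)=\frac{c_0}{\sqrt{c_0^2+s^{2n-2}}},\qquad c_0\neq0.
\end{equation}

The cases $k=1$ and $k\geq2$ have different answers. We begin with hypersurfaces.

\begin{theorem}\label{thm-1} $($Case $k=1$$)$
Let $\Sigma$ be a spacelike submanifold of $\R^{n,1}$ and let $a=(1+\lambda)/2$. Then every smooth positive function $f$ on $\Sigma$ satisfies
\begin{equation}\label{sob-1}
n\omega_n^{\frac1n}\left(\int_\Sigma(af)^{\frac n{n-1}}\right)^{\frac{n-1}n}\leq\int_\Sigma\left(a|\nabla f|+\frac12\sqrt{\lambda^2-1}\,|H|f\right)+\int_{\partial\Sigma}af.
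\end{equation}
Equality holds in \eqref{sob-1} if and only if $f$ is constant, $\Sigma$ is maximal, and $\Sigma$ with the metric $\tilde g=a^{\frac2{n-1}}g$ is isometric to a Euclidean ball. Moreover,
\begin{itemize}
\item if $n=2$, then $\tilde g$ is flat on every maximal surface;
\item if $n\geq3$, then $\tilde g$ is flat on spacelike hyperplanes and on Lorentzian catenoids, and every extremal $\Sigma$ lies in one of these.
\end{itemize}
\end{theorem}

In particular, on a maximal hypersurface the conformal metric $\tilde g$ satisfies the Euclidean isoperimetric inequality. With several time directions the weights change.

\begin{theorem}\label{thm-2} $($Case $k\geq2$$)$
Let $\Sigma$ be a spacelike submanifold of $\R^{n,k}$. Then every smooth positive function $f$ on $\Sigma$ satisfies
\begin{equation}\label{sob-2}
n\omega_n^{\frac1n}\left(\int_\Sigma J^{\frac1{n-1}}f^{\frac n{n-1}}\right)^{\frac{n-1}n}\leq\int_\Sigma\left(\lambda|\nabla f|+\sqrt{\lambda^2-1}\,|H|f\right)+\int_{\partial\Sigma}\lambda f.
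\end{equation}
Equality holds in \eqref{sob-2} if and only if $f$ is constant, $\Sigma$ is maximal, and
\begin{itemize}
\item $|dx(\mu)|=\lambda$ on $\partial\Sigma$;
\item there are a diffeomorphism $y\colon\Sigma\to\overline B$ and $c>0$ such that $dx^*dy=cJ^{\frac1{n-1}}\Id$.
\end{itemize}
\end{theorem}

For $n=k=2$, for instance, equality holds on the graph of any holomorphic function $F$ with $|F'|<1$ on the closed unit disc; one takes $y=x$.

Both proofs transport a measure on the projection $x(\Sigma)$ to the uniform measure on $B$, and then integrate the Monge--Amp\`ere equation by parts against a suitable tensor field. The method is that of Cordero-Erausquin, Nazaret and Villani \cite{CENV}, and its tensor form is due to Serre \cite{Serre}; see also Brendle and Eichmair \cite{BE} for a transport proof of \eqref{euclid}. To recover the equality cases we show that the distributional Hessian of the transport potential has no singular part, as is done in \cite{CENV} and, in a weighted setting, by Balogh, Don and Krist\'aly \cite{BDK}.

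What is specific to our problem is the choice of the tensor. A maximal submanifold carries two conservation laws. The differential $dx$ is divergence-free because $x$ is harmonic, and its cofactor is divergence-free by Piola's identity. The second law alone amounts to applying the Euclidean isoperimetric inequality to the projection, and it gives the factor $\tau^{\min\{k,n-1\}}$. The first law gives Theorem \ref{thm-2}. For $k=1$ neither is optimal, but their average is a multiple of an isometry at every point, and this leads to Theorem \ref{thm-1}.

We mention that the name \textit{Lorentzian isoperimetric inequality} is also used for bounds on the area of a spacelike hypersurface in terms of an enclosed spacetime volume; see Bahn and Ehrlich \cite{BahnE}, Lambert and Scheuer \cite{LS}, and Cavalletti and Mondino \cite{CM}. Those results concern a different problem, since here $\Sigma$ is compared with its own boundary.

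As an application of Theorems \ref{thm-1} and \ref{thm-2}, we obtain the sharp form of the inequality of Tsai and Wang. For $\tau\geq1$ let
$$\gamma_k(\tau)=\begin{cases}\dfrac{1+\tau}2&\text{if }k=1,\\[2mm] \tau&\text{if }k\geq2.\end{cases}$$

\begin{theorem}\label{thm-3}
Let $n\geq2$, $k\geq1$ and $\tau\geq1$. Every spacelike submanifold $\Sigma$ of $\R^{n,k}$ with $\lambda\leq\tau$ satisfies
\begin{equation}\label{iso}
n\omega_n^{\frac1n}|\Sigma|^{\frac{n-1}n}\leq\gamma_k(\tau)\left(|\partial\Sigma|+\int_\Sigma|H|\right).
\end{equation}
If $\Sigma$ is maximal, it suffices that $\lambda\leq\tau$ on $\partial\Sigma$. In addition,
\begin{itemize}
\item equality holds in \eqref{iso} if and only if $\tau=1$ and $\Sigma$ is a round ball in a horizontal $n$-plane;
\item the constant $\gamma_k(\tau)$ cannot be lowered, even in the class of maximal submanifolds with $\lambda\leq\tau$ everywhere.
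\end{itemize}
\end{theorem}

The almost extremal submanifolds are flat and horizontal except in a thin layer along the boundary, where the tangent spaces rotate rapidly. We build them from explicit two-dimensional solutions and then correct them to exactly maximal ones. Tsai and Wang also allow additional space directions; Proposition \ref{prop-extra} gives the optimal factor for up to two such directions when $k\geq2$.

Section \ref{sec-2} contains the two conservation laws and the transport argument. Theorems \ref{thm-1} and \ref{thm-2} are proved in Sections \ref{sec-3} and \ref{sec-4}, respectively. Section \ref{sec-5} is devoted to Theorem \ref{thm-3} and its extension.

\section{Preparatory results}\label{sec-2}

Let $\Sigma$ be a spacelike submanifold of $\R^{n,k}$, with interior $\Sigma^\circ$. Since
\begin{equation}\label{expand}
|dx(v)|^2=|v|^2+|dt(v)|^2,
\end{equation}
the map $x\colon\Sigma\to\R^n$ is a local diffeomorphism onto its image, and all singular values of $dx$ are at least $1$. We do not assume that $x$ is injective. If $P$ is a smooth $\R^n$-valued one-form on $\Sigma$, we define $\dv P\colon\Sigma\to\R^n$ by
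$$e\cdot\dv P=\dv(P^*e),\qquad e\in\R^n.$$

\begin{proposition}\label{prop-laws}
Let $C=J\,(dx^*)^{-1}$. Then the following statements hold.
\begin{itemize}
\item[(i)] $\dv(dx)=\Delta x$ and $|\Delta x|\leq\sqrt{\lambda^2-1}\,|H|$. If $\sqrt{\lambda^2-1}\,|H|$ vanishes identically, then $\Sigma$ is maximal.
\item[(ii)] $\dv C=0$.
\item[(iii)] If $k=1$, then $J=\lambda$ and $\frac12(dx+C)=aU$, where $a=(1+\lambda)/2$ and $U_p\colon T_p\Sigma\to\R^n$ is a linear isometry for every $p$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The first identity is the definition of $\Delta$. Locally $\Sigma$ is a graph $t=F(x)$, with $g=\Id-DF^TDF$ and $\|DF\|^2=1-\lambda^{-2}$. Its normal vectors have the form $(DF^T\eta,\eta)$, $\eta\in\R^k$. Applying this to $H=(\Delta x,\Delta t)$, we get
$$|\Delta x|^2\leq(1-\lambda^{-2})|\Delta t|^2=(1-\lambda^{-2})\left(|H|^2+|\Delta x|^2\right),$$
which is the stated bound. If $\sqrt{\lambda^2-1}\,|H|\equiv0$, then $H=0$ on $\{\lambda>1\}$. In the interior of $\{\lambda=1\}$ the map $t$ is locally constant, so $H=0$ there as well. The union of these two sets is dense.

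(ii) For $e\in\R^n$, the vector field $dx^{-1}e$ is the pull-back of a constant field. It therefore preserves the pull-back of Lebesgue measure, whose density is $J$. This means that $C^*e=J\,dx^{-1}e$ is divergence-free.

(iii) Write the polar decomposition $dx=U\Lambda$, with $U$ an isometry and $\Lambda$ symmetric and positive definite. By \eqref{expand}, the eigenvalues of $\Lambda$ are $\lambda,1,\dots,1$. Hence $J=\lambda$ and
$$dx+C=U(\Lambda+\lambda\Lambda^{-1})=(1+\lambda)U.\qedhere$$
\end{proof}

We call a smooth $\R^n$-valued one-form $P$ \textit{admissible} if the $n\times n$ matrix
$$S=dx\,P^*$$
is symmetric and positive definite at every point. Both $dx$ and $C$ are admissible, with $S=dx\,dx^*$ and $S=J\,\Id$, respectively. So are their combinations with smooth positive coefficients.

For a convex function $\phi\colon\R^n\to\R$, the distributional Hessian $D^2\phi$ is a measure with values in the positive semidefinite matrices. We denote the density of its absolutely continuous part by $D_A^2\phi$. Since $x$ is a local diffeomorphism, $\nabla\phi(x)$ and $D^2_A\phi(x)$ are defined a.e.\ on $\Sigma$.

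\begin{proposition}\label{prop-parts}
Let $P$ be admissible and let $\phi\colon\R^n\to\R$ be convex and $1$-Lipschitz. Then
\begin{equation}\label{parts}
\int_\Sigma\tr\left(S\,D_A^2\phi(x)\right)\leq\int_{\partial\Sigma}|P\mu|-\int_\Sigma\nabla\phi(x)\cdot\dv P.
\end{equation}
If equality holds, then $D^2\phi$ is absolutely continuous on the open set $x(\Sigma^\circ)$.
\end{proposition}

\begin{proof}
Let $\phi_\varepsilon$ be the standard mollifications of $\phi$. They are convex, $|\nabla\phi_\varepsilon|\leq1$, and $\nabla\phi_\varepsilon\to\nabla\phi$ a.e. The divergence theorem for the field $P^*\nabla\phi_\varepsilon(x)$ gives
\begin{align*}
\int_\Sigma\tr\left(S\,D^2\phi_\varepsilon(x)\right)&=\int_{\partial\Sigma}\nabla\phi_\varepsilon(x)\cdot P\mu-\int_\Sigma\nabla\phi_\varepsilon(x)\cdot\dv P\\
&\leq\int_{\partial\Sigma}|P\mu|-\int_\Sigma\nabla\phi_\varepsilon(x)\cdot\dv P.
\end{align*}
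The last expression tends to the right side of \eqref{parts}. The nonnegative functions $\tr(S\,D^2\phi_\varepsilon(x))$ converge weakly on $\Sigma^\circ$ to a measure $\Theta$, which in the local coordinates $x$ equals $J^{-1}\tr(S\,D^2\phi)$. By lower semicontinuity, $\Theta(\Sigma^\circ)$ is at most the right side of \eqref{parts}. The left side of \eqref{parts} is the mass of the absolutely continuous part of $\Theta$, so the inequality follows. In the case of equality $\Theta$ has no singular part. As $S$ is positive definite, neither has $D^2\phi$ on $x(\Sigma^\circ)$.
\end{proof}

For domains in $\R^n$, the next inequality is due to Serre \cite{Serre}. We give the proof because we need the immersed version and the equality case.

\begin{proposition}\label{prop-key}
Let $P$ be admissible and let $D=|\det P|$. Then
\begin{equation}\label{key}
n\omega_n^{\frac1n}\left(\int_\Sigma D^{\frac1{n-1}}\right)^{\frac{n-1}n}\leq\int_\Sigma|\dv P|+\int_{\partial\Sigma}|P\mu|.
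\end{equation}
Equality holds if and only if $\dv P=0$ and there are a diffeomorphism $y\colon\Sigma\to\overline B$ and $c>0$ such that
\begin{equation}\label{key-eq}
P^*dy=cD^{\frac1{n-1}}\Id.
\end{equation}
\end{proposition}

\begin{proof}
Put $I=\int_\Sigma D^{\frac1{n-1}}$ and $\rho=D^{\frac1{n-1}}/I$. The map $x$ pushes the probability density $\rho$ forward to the density
$$w(\xi)=\sum_{x(p)=\xi}\frac{\rho(p)}{J(p)},\qquad\xi\in\R^n.$$
By the theorem of Brenier \cite{Brenier} and McCann \cite{McCann}, there is a convex function $\phi$ whose gradient pushes $w\,d\xi$ forward to the uniform probability measure on $B$. We replace $\phi$ by $\sup_{|z|\leq1}\{\xi\cdot z-\phi^*(z)\}$, where $\phi^*$ is the Legendre transform. This does not change $\nabla\phi$ outside a $w\,d\xi$-null set, and it makes $\phi$ finite and $1$-Lipschitz on $\R^n$. The Monge--Amp\`ere equation $\det D_A^2\phi=\omega_nw$ holds a.e.\ on $\{w>0\}$; see McCann \cite{McCann-Adv}. Consequently,
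\begin{equation}\label{MA}
\det D_A^2\phi(x)\geq\omega_n\frac\rho J\qquad\text{a.e.\ on }\Sigma.
\end{equation}
Since $\det S=JD$, the AM-GM inequality and \eqref{MA} give
\begin{equation}\label{amgm}
\tr\left(S\,D_A^2\phi(x)\right)\geq n\left(JD\det D_A^2\phi(x)\right)^{\frac1n}\geq n\sigma\qquad\text{a.e.\ on }\Sigma,
\end{equation}
where $\sigma=cD^{\frac1{n-1}}$ and $c=(\omega_n/I)^{1/n}$. The integral of $n\sigma$ is the left side of \eqref{key}. Thus \eqref{key} follows from \eqref{parts}, \eqref{amgm} and $|\nabla\phi|\leq1$.

Assume that equality holds in \eqref{key}. Equality in \eqref{amgm} means that $D_A^2\phi(x)=\sigma S^{-1}$ a.e. By Proposition \ref{prop-parts}, the map $y=\nabla\phi(x)$ belongs to $W^{1,1}_{\rm loc}(\Sigma^\circ)$, and
$$dy=\sigma S^{-1}dx=\sigma(P^*)^{-1}.$$
The right side is smooth and invertible up to the boundary. Hence $y$ is a smooth local diffeomorphism on $\Sigma$ with values in $\overline B$, and \eqref{key-eq} holds. Since $y$ is open on $\Sigma^\circ$, we have $|y|<1$ there. Equality in $-y\cdot\dv P\leq|\dv P|$ then forces $\dv P=0$. The divergence theorem for $P^*y$ now yields
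\begin{equation}\label{flux}
\int_{\partial\Sigma}y\cdot P\mu=n\int_\Sigma\sigma.
\end{equation}
By assumption the right side equals $\int_{\partial\Sigma}|P\mu|$, so $|y|=1$ on $\partial\Sigma$. It follows that $y$ is a covering map onto $\overline B$. As $\Sigma$ is connected, $y$ is a diffeomorphism.

Conversely, let $\dv P=0$, let $y$ be as in \eqref{key-eq}, and put $\sigma=cD^{\frac1{n-1}}$. Then $\omega_n=\int_\Sigma|\det dy|=c^nI$. On the boundary, \eqref{key-eq} shows that $P\mu$ is orthogonal to $dy(T\partial\Sigma)$ and that $P\mu\cdot dy(\mu)>0$. Thus $P\mu$ is a positive multiple of $y$, and \eqref{flux} is the equality in \eqref{key}.
\end{proof}

\section{Proof of Theorem \ref{thm-1}: the case $k=1$}\label{sec-3}

\subsection{Proof of the inequality \eqref{sob-1}}
We apply Proposition \ref{prop-key} to the admissible form
$$P=\frac f2(dx+C)=afU.$$
By Proposition \ref{prop-laws},
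$$D=(af)^n,\qquad|P\mu|=af,\qquad\dv P=aU(\nabla f)+\frac f2\Delta x.$$
In particular,
\begin{equation}\label{div-1}
|\dv P|\leq a|\nabla f|+\frac12\sqrt{\lambda^2-1}\,|H|f,
\end{equation}
and \eqref{sob-1} follows from \eqref{key}. \hfill$\square$

\subsection{Equality in \eqref{sob-1}}\label{sub-eq}
Let $\alpha=a^{\frac1{n-1}}$, so that $\tilde g=\alpha^2g$. If equality holds in \eqref{sob-1}, then it holds in \eqref{key} and in \eqref{div-1}. Since $\dv P=0$, the right side of \eqref{div-1} vanishes. Thus $f$ is constant, and $\Sigma$ is maximal by Proposition \ref{prop-laws}/(i). Relation \eqref{key-eq} becomes
\begin{equation}\label{dy}
dy=c'\alpha U
\end{equation}
for some $c'>0$. Hence $y/c'$ is an isometry of $(\Sigma,\tilde g)$ onto a Euclidean ball.

Conversely, for $f\equiv1$ and $H=0$, the inequality \eqref{sob-1} is the Euclidean isoperimetric inequality for the volume and the boundary area of $(\Sigma,\tilde g)$. It is an equality if this manifold is isometric to a ball. \hfill$\square$

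\subsection{Description of the extremals}
Let $n=2$ and let $\Sigma$ be maximal. The form $aU$ is divergence-free by Proposition \ref{prop-laws}. Its two components are orthogonal and have the same length, so locally each is, up to sign, the Hodge dual of the other. Therefore $aU$ is closed, and its local primitives are isometries from $\tilde g=a^2g$ to the Euclidean metric.

Now let $n\geq3$. On a spacelike hyperplane $a$ is constant, so $\tilde g$ is flat. On the catenoid \eqref{catenoid} we have
$$\tilde g=\alpha^2\left(\lambda^{-2}ds^2+s^2g_{\mathbb S^{n-1}}\right),\qquad\lambda^2=1+c_0^2s^{2-2n}.$$
From $s\lambda'=-(n-1)(\lambda^2-1)/\lambda$ we obtain $s\alpha'/\alpha=-(\lambda-1)/\lambda$, that is, $(s\alpha)'=\alpha/\lambda$. Hence $\tilde g=dr^2+r^2g_{\mathbb S^{n-1}}$ with $r=s\alpha$, which is flat.

It remains to show that an extremal $\Sigma$ lies in one of these hypersurfaces. If $\lambda\equiv1$, it lies in a horizontal hyperplane. Otherwise, we write a small piece of $\Sigma^\circ$ as a graph $t=F(\xi)$ whose Euclidean gradient $v=DF$ does not vanish. In the coordinates $\xi$ one has $g=\Id-v\otimes v$ and $U=g^{1/2}$, so that
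$$\alpha U=\alpha\,d\xi-\beta v\,dF,\qquad\beta=\frac{\alpha\lambda}{1+\lambda}.$$
This form is closed by \eqref{dy}. Thus
\begin{equation}\label{closed}
d\alpha\wedge d\xi=d(\beta v)\wedge dF.
\end{equation}
Evaluating \eqref{closed} on two independent vectors $Y,Z\perp v$, which exist since $n\geq3$, we get $d\alpha(Y)Z=d\alpha(Z)Y$. Hence $d\alpha$ vanishes on $v^\perp$. It follows that $\alpha$, and with it $\lambda$, $\beta$ and $|v|$, is locally a function of $F$. Evaluating \eqref{closed} on the pair $(Y,v)$, we find
$$D^2F\,Y=-\frac1\beta\frac{d\alpha}{dF}\,Y\qquad\text{for all }Y\perp v.$$
So the level sets of $F$ are totally umbilical, that is, they are pieces of spheres or hyperplanes. They are parallel to each other, because $|DF|$ is a function of $F$. Therefore $F$ depends only on the distance $s$ to a point, or only on one linear coordinate.

The maximal surface equation says that $\lambda DF$ has zero Euclidean divergence. In the first case it gives $\lambda F's^{n-1}=c_0$, which is \eqref{catenoid}. In the second case it shows that $F$ is affine. Finally, maximal graphs are real analytic and $\Sigma$ is connected, so all of $\Sigma$ lies in the same catenoid or hyperplane. Here the continuation cannot reach the vertex of the catenoid, since $\lambda$ is bounded on $\Sigma$. \hfill$\square$

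\section{Proof of Theorem \ref{thm-2}: the case $k\geq2$}\label{sec-4}

\subsection{Proof of the inequality \eqref{sob-2}}
This time we take $P=f\,dx$, so that $D=f^nJ$. By the definition of $\lambda$ and Proposition \ref{prop-laws}/(i),
\begin{equation}\label{div-2}
|P\mu|\leq\lambda f,\qquad|\dv P|=|dx(\nabla f)+f\Delta x|\leq\lambda|\nabla f|+\sqrt{\lambda^2-1}\,|H|f.
\end{equation}
Hence \eqref{sob-2} follows from \eqref{key}. \hfill$\square$

\subsection{Equality in \eqref{sob-2}}
Equality holds in \eqref{sob-2} if and only if it holds in \eqref{key} and in both estimates of \eqref{div-2}. As in \S\ref{sub-eq}, the identity $\dv P=0$ together with equality in the second estimate is equivalent to $f$ being constant and $\Sigma$ being maximal. Equality in the first estimate means that $|dx(\mu)|=\lambda$ on $\partial\Sigma$. For constant $f$, relation \eqref{key-eq} is the last condition in Theorem \ref{thm-2}. \hfill$\square$

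\section{Application: the sharp isoperimetric inequality}\label{sec-5}

\subsection{Proof of the inequality \eqref{iso}}
We take $f\equiv1$ in \eqref{sob-1} if $k=1$, and in \eqref{sob-2} if $k\geq2$. On the left we use $a\geq1$ and $J\geq1$, respectively. On the right we use
$$\tfrac12\sqrt{\lambda^2-1}\leq a\leq\gamma_1(\tau)\quad\text{if }k=1,\qquad\sqrt{\lambda^2-1}\leq\lambda\leq\gamma_k(\tau)\quad\text{if }k\geq2.$$
This gives \eqref{iso}. If $H=0$, only the values of $\lambda$ on $\partial\Sigma$ enter the right side. \hfill$\square$

\subsection{Equality in \eqref{iso}}
Equality forces $a\equiv1$ if $k=1$ and $J\equiv1$ if $k\geq2$. In both cases $\lambda\equiv1$, so $\Sigma$ lies in a horizontal $n$-plane and $H=0$. We may then regard $\Sigma$ as a submanifold of $\R^{n,1}$ with $\tilde g=g$. Theorem \ref{thm-1} shows that $\gamma_k(\tau)=1$ and that $\Sigma$ is a round ball. The converse is clear. \hfill$\square$

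\subsection{Sharpness of the constant in \eqref{iso}}\label{sub-sharp}
We may assume that $\tau>1$. Fix $\tau'\in(1,\tau)$ and $\varepsilon>0$. The construction has four steps.

\smallskip
\textit{Step 1: a boundary layer.} Write the points of a half-space of $\R^n$ as $\xi=(z,\xi'')\in\mathbb C\times\R^{n-2}$ with $d=\operatorname{Im}z\geq0$. For $\varrho\in(0,1)$ put $\psi=\varrho e^{iz}$, so that $|\psi|=\varrho e^{-d}$. We define
$$W=\left(\tfrac i2\overline\psi^{\,2},\ 2\operatorname{Im}\psi\right)\quad\text{if }k=1,\qquad W=(0,\psi)\quad\text{if }k\geq2.$$
Here the space component lies in $\mathbb C\times\{0\}\subset\R^n$, and for $k\geq2$ the time component lies in $\mathbb C\subset\R^k$. Consider the map $\xi\mapsto(\xi,0)+W(\xi)$. For $k=1$ it is an instance of the Weierstrass representation of maximal surfaces \cite{Kobayashi}, multiplied by $\R^{n-2}$. In the $z$-plane it satisfies
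$$dx=dz+\overline\psi^{\,2}d\overline z,\qquad dt=\psi\,dz+\overline\psi\,d\overline z.$$
For $k\geq2$ it is a holomorphic graph multiplied by $\R^{n-2}$. In both cases the induced metric is $b^2|dz|^2+|d\xi''|^2$, where
\begin{align*}
b&=1-|\psi|^2,&\lambda&=\frac{1+|\psi|^2}{1-|\psi|^2}&&\text{if }k=1,\\
b&=\sqrt{1-|\psi|^2},&\lambda&=\frac1{\sqrt{1-|\psi|^2}}&&\text{if }k\geq2.
\end{align*}
The components of $W$ are harmonic in $z$, so the immersion is maximal. We choose $\varrho$ such that $\lambda=\tau'$ on $\{d=0\}$. Then
\begin{equation}\label{layer}
\lambda\leq\tau'\ \text{ and }\ \frac1{\gamma_k(\tau')}\leq b\leq1\ \text{ everywhere},\qquad b=\frac1{\gamma_k(\tau')}\ \text{ on }\{d=0\}.
\end{equation}
Moreover, $W$ and each of its derivatives are $O(e^{-d})$.

\smallskip
\textit{Step 2: a domain with flat faces.} Take a polytope $Q=\{q\leq0\}$ with $q=\max_j(\xi\cdot\theta_j-h_j)$, where the $\theta_j$ are the distinct unit normals of its facets. We choose $Q$ so close to $B$ that $|\partial Q|<(1+\varepsilon)n\omega_n^{1/n}|Q|^{(n-1)/n}$. Let $q_\eta$ be the convolution of $q$ with a standard even mollifier of small radius $\eta$, and let $\Omega=\{q_\eta\leq0\}$. This is a smooth convex body, and $\Omega\subset Q$ because $q_\eta\geq q$.

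A point of the hyperplane $\{\xi\cdot\theta_j=h_j\}$ belongs to $\Omega$ exactly when $q$ coincides with $\xi\cdot\theta_j-h_j$ on the ball of radius $\eta$ around it. Hence the faces $F_j=\Omega\cap\{\xi\cdot\theta_j=h_j\}$ are pairwise disjoint, and they exhaust the relative interiors of the facets of $Q$ as $\eta\to0$. We fix $\eta$ so small that
\begin{equation}\label{domain}
|\partial\Omega|\leq(1+\varepsilon)n\omega_n^{\frac1n}|\Omega|^{\frac{n-1}n},\qquad|\partial\Omega|-\sum_j|F_j|\leq\varepsilon|\partial\Omega|.
\end{equation}
By compactness, there is $\delta>0$ such that at each point of $\Omega$ at most one of the numbers $h_j-\xi\cdot\theta_j$ is less than $\delta$.

\smallskip
\textit{Step 3: almost maximal submanifolds.} Let $N$ be large. For each $j$ choose a unit vector $e_j\perp\theta_j$, and identify the plane spanned by $e_j$ and $-\theta_j$ with $\mathbb C$. Let $W_j$ be the map of Step 1 for the coordinate $z_j=\xi\cdot e_j+i(Nh_j-\xi\cdot\theta_j)$. We define
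$$X_N(\xi)=(\xi,0)+\sum_jW_j(\xi),\qquad\xi\in N\Omega.$$
At every point, all but at most one of the $W_j$ are $O(e^{-\delta N})$, and so are their derivatives of each order. Therefore, for large $N$, the map $X_N$ defines a spacelike submanifold $\Sigma_N$ with the following properties, where the constants do not depend on $N$:
\begin{itemize}
\item $\lambda\leq\tau'+o(1)$, and $g$ is uniformly equivalent to the Euclidean metric of $N\Omega$;
\item the derivatives of $X_N$ of each positive order are uniformly bounded;
\item the mean curvature vector satisfies $\|H\|_{C^1}\leq C_0e^{-\delta N}$.
\end{itemize}
By \eqref{layer}, \eqref{domain} and dominated convergence,
\begin{equation}\label{limits}
\lim_{N\to\infty}\frac{|\Sigma_N|}{N^n}=|\Omega|,\qquad\limsup_{N\to\infty}\frac{|\partial\Sigma_N|}{N^{n-1}}\leq\left(\frac1{\gamma_k(\tau')}+\varepsilon\right)|\partial\Omega|.
\end{equation}

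\smallskip
\textit{Step 4: correction to maximal submanifolds.} We give the normal bundle of $\Sigma_N$ the positive definite metric $(\cdot,\cdot)=-\langle\cdot,\cdot\rangle$. For a normal section $V$ that is small in $C^1$, let $\mathcal H(V)$ be the projection onto this bundle of the mean curvature vector of $X_N+V$. The normal spaces of $X_N+V$ are close to those of $X_N$, so $\mathcal H(V)=0$ means that $X_N+V$ is maximal. By the usual formula for the variation of the mean curvature,
$$\mathcal H(V)=H+LV+\mathcal Q(V),\qquad LV=\Delta^\perp V-\sum_{i,l}(A_{il},V)A_{il},$$
where $A_{il}$ is the second fundamental form in an orthonormal frame. The bounds of Step 3 give, for $V,V'$ in a fixed small ball of $C^{2,1/2}$,
\begin{equation}\label{quadratic}
\|\mathcal Q(V)-\mathcal Q(V')\|_{C^{0,1/2}}\leq C_1\left(\|V\|_{C^{2,1/2}}+\|V'\|_{C^{2,1/2}}\right)\|V-V'\|_{C^{2,1/2}},
\end{equation}
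and $\mathcal Q(0)=0$.

Let $V=0$ on $\partial\Sigma_N$. The sign of the zero order term of $L$ and Kato's inequality imply that $\Delta|V|\geq-|LV|$ wherever $V\neq0$. On the other hand, $|x|\leq C_2N$ on $\Sigma_N$, and for large $N$
$$\Delta|x|^2=2|dx|^2+2x\cdot\Delta x\geq2n-o(1)\geq1.$$
Comparing $|V|$ with $(C_2^2N^2-|x|^2)\sup|LV|$, we obtain $\sup|V|\leq C_2^2N^2\sup|LV|$.

In a local frame, the principal part of $L$ is the scalar Laplacian acting on each component. The coefficients of $L$ and the boundary of $N\Omega$ are uniformly smooth. Thus the local Schauder estimates \cite[Chapter 6]{GT} hold uniformly in $N$, and
\begin{equation}\label{schauder}
\|V\|_{C^{2,1/2}}\leq C_3N^2\|LV\|_{C^{0,1/2}}.
\end{equation}
By the Fredholm alternative, $L$ is invertible with Dirichlet boundary conditions. By \eqref{quadratic} and \eqref{schauder}, for large $N$ the map $V\mapsto-L^{-1}(H+\mathcal Q(V))$ is a contraction of the ball of radius $N^3e^{-\delta N}$ in $C^{2,1/2}$ into itself. Its fixed point $V_N$ is smooth by elliptic regularity.

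The submanifolds $\Sigma_N'$ defined by $X_N+V_N$ are maximal and have the same boundary as $\Sigma_N$. Their slope is at most $\tau$ for large $N$, and $|\Sigma_N'|/|\Sigma_N|\to1$. From \eqref{domain} and \eqref{limits} we conclude that
$$\liminf_{N\to\infty}\frac{n\omega_n^{1/n}|\Sigma_N'|^{\frac{n-1}n}}{|\partial\Sigma_N'|}\geq\frac1{1+\varepsilon}\left(\frac1{\gamma_k(\tau')}+\varepsilon\right)^{-1}.$$
The right side tends to $\gamma_k(\tau)$ as $\varepsilon\to0$ and $\tau'\to\tau$. This completes the proof of Theorem \ref{thm-3}. \hfill$\square$

\subsection{Additional space directions}
Let now $X=(x,t)$ be a spacelike immersion of the compact connected $n$-manifold $\Sigma$ into $\R^{n+m,k}$. We define $\lambda$ as before and put $J=(\det dx^*dx)^{1/2}\geq1$. The vector $H$ may now be null, so we measure it by its space component $\Delta x$. The following proof is Brendle's argument from \cite{Brendle}, applied to the map $x$.

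\begin{proposition}\label{prop-extra}
Let $m\leq2$ and assume that $\lambda\leq\tau$ on $\partial\Sigma$. Then
\begin{equation}\label{extra}
n\omega_n^{\frac1n}|\Sigma|^{\frac{n-1}n}\leq\tau|\partial\Sigma|+\int_\Sigma|\Delta x|.
\end{equation}
If $k\geq2$, the factor $\tau$ cannot be lowered, even when $H=0$.
\end{proposition}

\begin{proof}
We may assume that $m=2$. Let $n\kappa|\Sigma|$ be the right side of \eqref{extra}. Then the Neumann problem
$$\Delta u=n\kappa-|\Delta x|\ \text{ in }\Sigma,\qquad\partial_\mu u=\tau\ \text{ on }\partial\Sigma$$
has a solution $u\in C^2(\Sigma)$. For $z\in\R^{n+2}$ with $|z|<1$, the function $u-z\cdot x$ has positive conormal derivative. It therefore attains its minimum at an interior point, where
\begin{equation}\label{contact}
dx^*z=\nabla u,\qquad G\coloneqq\nabla^2u-z\cdot\nabla^2x\geq0.
\end{equation}
Since $\tr G\leq n\kappa$, we have $0\leq\det G\leq\kappa^n$ at this point.

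For each $p\in\Sigma$, the solutions of the first equation in \eqref{contact} are $z=z_0(p)+w$, where $z_0(p)$ lies in the image of $dx_p$ and $w$ runs over the orthogonal $2$-plane. Differentiating that equation along $\Sigma$ gives $dx^*dz=G$. Hence the Jacobian of the map $(p,w)\mapsto z$ equals $|\det G|/J$. For $0<s<1$, the set of $w$ with $s<|z_0(p)+w|<1$ has area at most $\pi(1-s^2)$. The area formula thus gives
$$\omega_{n+2}(1-s^{n+2})\leq\pi(1-s^2)\kappa^n|\Sigma|.$$
Letting $s\to1$ and using $(n+2)\omega_{n+2}=2\pi\omega_n$, we get $\omega_n\leq\kappa^n|\Sigma|$, which is \eqref{extra}. The sharpness follows from \S\ref{sub-sharp}, since $\R^{n,k}\subset\R^{n+m,k}$.
\end{proof}

\begin{remark}\rm
Some cases with additional space directions are not settled here. For $k=1$ and $m\in\{1,2\}$, Theorem \ref{thm-3} and Proposition \ref{prop-extra} only place the optimal factor for submanifolds with $H=0$ between $(1+\tau)/2$ and $\tau$. The averaging used in Section \ref{sec-3} relies on $x$ being a local diffeomorphism onto a subset of $\R^n$, so it does not apply directly. For $m\geq3$, the case $\tau=1$ is already the sharp isoperimetric problem for Euclidean minimal submanifolds of higher codimension, which we do not address.
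\end{remark}

\end{document}
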